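# The durations of recession and prosperity: which power law do heavy-tailed shocks produce?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ausloos, Miśkiewicz and Sanglier preferred a power law to an exponential law for recession durations on the basis of fits. They asked for a theory and left the prosperity case open. We prove a power law for both regimes in economies driven by independent shocks with Pareto tails, whose effect on growth fades as (lag)$^{-\theta}$. The frequency of periods of exactly $d$ intervals satisfies $f(d)\sim\gamma d^{-\delta}$, with $\delta=1+\alpha\theta+\alpha/\beta$ and a formula for $\gamma$. Here $\alpha$ and $\beta$ are the tail indices of the shocks which sustain and interrupt the period. We deduce a relation between the recession and prosperity exponents, and determine when quarterly and annual data share them. For linear fractional stable motion of index $\alpha$ and Hurst exponent $H\neq1/\alpha$, we obtain $\delta=3+\alpha(1-H)$ at every time scale.

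## 1. Introduction

Ormerod and Mounfield [1] described the durations of recessions in 17 countries by a power law. Wright [2] described the same counts by an exponential law. Ausloos, Miśkiewicz and Sanglier [3] reasoned that a true power law should survive a change of time unit. Using quarterly data, they fitted exponents near 2.3 for recessions and 1.1 for prosperity. They also suggested that an explanation would need some coupling between swings, such as herding. Other fits [4, 5] and agent simulations [6] have given power, Weibull or exponential forms.

The related rigorous results concern *persistence*, the probability that a series keeps its sign for $n$ steps. For Gaussian series with correlations decaying as $t^{-a}$, $0<a<1$, its logarithm is of order $-n^a\ln n$ [7], with a constant found recently in [8]. Such memory thus gives no power law. For first-order autoregressions, Pareto shocks still give exponential decay [9], whereas logarithmic tails can give a power law [10].

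Moving averages with Pareto shocks have been studied through their extremes [11], their long segments with an unusual average [12], and their clusters of large deviations [13]. Those works concern large values or large sums. A recession constrains the sign of every single term.

We obtain the asymptotic persistence probability when Pareto shocks and power-law memory act together. We also obtain the finer quantity plotted in [1, 3], the probability of each individual duration. To our knowledge both results are new. The proof borrows two ideas: the dominance of one large shock [11–13], and the lifting of a whole path above its own extremes, known for Gaussian fields as entropic repulsion [8].

Sect. 2 gives the model. The recession law is stated and proved in Sect. 3. Sect. 4 treats prosperity and the change of time unit, and Sect. 5 concludes. The hypotheses are checked for the examples in an Appendix.

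## 2. Growth model

Let $X_t$ be the *decrease* of log GDP during interval $t\in\mathbb Z$. A recession is a maximal run of positive values of $X_t$. For a stationary series, put

$$q(d)=P(X_0\le0,\ X_1>0,\dots,X_d>0,\ X_{d+1}\le0),\qquad \omega=P(X_0\le0<X_1).$$

Thus $\omega$ is the mean number of recessions per unit time, and $f(d)=q(d)/\omega$ is the frequency of duration $d$. The persistence probability is $P_n=P(X_1>0,\dots,X_n>0)$.

We consider

$$X_t=\mu+\sum_{j\ge0}\xi_{t-j}(j). \tag{1}$$

The constant $\mu$ is arbitrary, and $\xi_s(j)$ is the effect at lag $j$ of the shock dated $s$. The sequences $\xi_s$ are independent copies of a random sequence $\xi$. The basic example is $\xi_s(j)=a_j\varepsilon_s$ with $a_j\sim cj^{-\theta}$. The general form also covers aggregated data and continuous time.

Write $x^\pm=\max(\pm x,0)$. We assume that there are positive numbers $\theta,\alpha,\beta,p$ with $1/\theta<p\le\min(2,\alpha,\beta)$ and the following properties.

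**(H1) Memory.** $E|\xi(j)|^p\le C(1+j)^{-\theta p}$, and $E\xi(j)=0$ if $p>1$. This makes (1) converge almost surely.

**(H2) Interrupting shocks.** The variable $W=\sup_j(1+j)^\theta\xi(j)^-$ satisfies $P(W>x)\le Cx^{-\beta}$. The limits

$$B_R=\lim_{x\to\infty}x^\beta P\Big(\min_{j\le R}\xi(j)\le-x\Big),\qquad R=0,1,\dots,$$

exist, and $B=\sup_RB_R>0$.

**(H3) Sustaining shocks.** There is a function $M$ of $\xi$ with $P(M>x)\sim Ax^{-\alpha}$, $A>0$, such that a large shock has profile close to $Mj^{-\theta}$. Precisely, let $U_L=\max\{M,\sup_{j\ge L}j^\theta\xi(j)\}$. For each $\eta\in(0,1)$ there is an $L$ with

$$P\Big(U_L>x,\ \sup_{j\ge L}|j^\theta\xi(j)-M|>\eta M\Big)=O(x^{-\alpha-p}).$$

The last event shrinks as $L$ grows. Taking $\eta=1/2$ gives $P(U_L>x)\le Cx^{-\alpha}$ for all large $L$.

No density, symmetry or monotone response is assumed. Below, $c$ and $C$ are positive constants which may change from line to line.

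## 3. Recession analysis

### 3.1 The duration law

**Theorem.** Assume (H1)–(H3). Put $r=\alpha/\beta$, $\kappa=1+\beta\theta$, and

$$\delta=1+\alpha\theta+\frac\alpha\beta,\qquad K=A\Big(\frac\kappa B\Big)^r\,\Gamma(1+r)\int_0^\infty\frac{dx}{[(1+x)^\kappa-x^\kappa]^r}. \tag{2}$$

Then, as $d,n\to\infty$,

$$f(d)\sim\frac{(\delta-1)(\delta-2)K}{\omega}\,d^{-\delta},\qquad P_n\sim Kn^{2-\delta}. \tag{3}$$

The integral converges because $(\kappa-1)r=\alpha\theta>1$. The trend $\mu$ enters (3) only through $\omega$.

The exponent has a simple reading. During $n$ intervals the strongest interrupting shock is of order $n^{1/\beta}$. To outweigh it at lag $n$, a sustaining shock must be of order $n^{\theta+1/\beta}$. This has probability of order $n^{-\alpha\theta-\alpha/\beta}$. Prescribing the exact end costs a further factor $1/n$. The rest of this section gives the proof.

### 3.2 Ordinary shocks

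The first lemma is classical [14, 15].

**Lemma 1.** Let the $Y_i$ be independent, centred if $p>1$, with $m_p=\sum E|Y_i|^p<\infty$. Then $E|\sum Y_i|^p\le2m_p$, and for $k,y>0$,

$$P\Big(\sum Y_i>ky,\ \sup Y_i\le y\Big)\le3\,(m_p/y^p)^k.$$

*Proof.* The moment bound is the von Bahr–Esseen inequality if $p>1$, and subadditivity if $p\le1$. For $\lambda>0$,

$$e^{\lambda z}\mathbf 1_{z\le1}\le1+\lambda z\,\mathbf 1_{p>1}+e^\lambda|z|^p.$$

Applying this to $Y_i/y$ bounds the probability by $\exp(-\lambda k+e^\lambda m_p/y^p)$. Take $e^\lambda=y^p/m_p$ if this exceeds 1; otherwise the claim is trivial. Infinite sums follow by Fatou's lemma. ∎

**Lemma 2.** Let $S$ be obtained from (1) by keeping $\mu$ and any fixed set of terms. Let $V$ be the largest negative part of these terms. Uniformly in the set, for $x\ge1$,

$$P(|S^--V|>x)\le Cx^{-\beta-p},\qquad P(S\le-x)\le Cx^{-\beta}.$$

*Proof.* Since $\beta\theta>1$, (H2) gives $\sum_jP(\xi(j)<-y)\le Cy^{-\beta}$. We may assume $x\ge2|\mu|$. Fix $k\ge1+\beta/p$ and suppose $|S^--V|>x$.

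If $V\le x/(2k)$, then $S<-x$. By Lemma 1 this case has probability at most $Cx^{-kp}$.

Otherwise some term $Y$ equals $-V<-x/(2k)$, and $|S-Y|\ge|S^--V|>x$. For each fixed term, $S-Y$ is independent of $Y$ and has bounded $p$-th moment. Summing over the terms gives $Cx^{-\beta}x^{-p}$.

The second bound follows from the first and the tail of $V$. ∎

For an integer $\ell$, split $X_t=N_t+F_t$ into a near and a far part,

$$N_t=\mu+\sum_{j<\ell}\xi_{t-j}(j),\qquad F_t=\sum_{j\ge\ell}\xi_{t-j}(j).$$

**Lemma 3.** For large $\ell$ and $x$,

$$P(N_t>-x\text{ for }1\le t\le\ell)\le\exp(-c\ell x^{-\beta})+C\ell x^{-\beta-p}.$$

The same holds for $X_t$. In particular $P_n\to0$.

*Proof.* Fix $R$ with $B_R>0$. The events $\min_{j\le R}\xi_s(j)\le-2x$, for $1\le s\le\ell-R$, are independent and have probability at least $cx^{-\beta}$. If one occurs, then $V\ge2x$ at some time $t\in[1,\ell]$. Hence $N_t\le-x$, unless the first event of Lemma 2 occurs at that time. The proof for $X_t$ is identical. For the last claim take $x=\ell^{1/(\beta+p/2)}$. ∎

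### 3.3 Reduction to one giant shock

Let $n$ be large, and put

$$\rho=\delta-1=\kappa r>1,\qquad u=n^{1/\beta},\qquad h=\lfloor n/2\rfloor,\qquad J=\{0,\dots,\lfloor n/4\rfloor-1\}.$$

Let $\tau$ be the last $t\le h$ with $X_t\le0$, and $\tau'$ the first $t>h$ with $X_t\le0$. Put $t_*=\tau+n+1$. We study the event

$$E_n=\{\tau\in J,\ \tau'=t_*\},\qquad P(E_n)=\lfloor n/4\rfloor\,q(n). \tag{4}$$

The equality follows from stationarity. The advantage of $E_n$ is that the required end $t_*$ is determined by the shocks up to time $h$.

**Parameters.** Choose $\zeta<1$ with $\zeta(\alpha+p)>\alpha$ and $\zeta(\beta+p)>\beta$, and put $y_0=u^\zeta$. Then $ny_0^{-\beta}=n^{1-\zeta}$, and $ny_0^{-\beta-p}=n^{-\chi}$ for some $\chi>0$. Fix an integer $k$ with

$$(k-2)\chi\ge\delta,\qquad kp\zeta/\beta\ge\delta+1.$$

From now on $\ell=\lfloor n/(8k)\rfloor$.

**Sizes of shocks.** For $s\le2n$ put $w_s=(n+|s|)^\theta$, $Z_s=U_{\sqrt n}(\xi_s)/w_s$ and $Z'_s=W(\xi_s)/w_s$. Then

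$$\sum_sP(Z_s>y)\le Cn^{1-\alpha\theta}y^{-\alpha},\qquad \sum_sP(Z'_s>y)\le Cn^{1-\beta\theta}y^{-\beta}. \tag{5}$$

Write $M_s=M(\xi_s)$. Call shock $s$ *regular* if $|j^\theta\xi_s(j)-M_s|\le\eta_nM_s$ for all $j\ge\sqrt n$. We let $\eta_n\downarrow0$ so slowly that

$$\sum_sP(Z_s>y_0,\ s\text{ not regular})=o(n^{-\rho}). \tag{6}$$

This is possible because, for each fixed $\eta$, (H3) bounds the sum by $C_\eta n^{1-\theta(\alpha+p)}y_0^{-\alpha-p}=o(n^{-\rho})$.

For $0\le t\le2n$ and $t-s\ge\ell$, the ratio $(t-s)^\theta/w_s$ lies between two positive constants. Thus the term $\xi_s(t-s)$ of $F_t$ is

- at most $Cy$ if $Z_s\le y$;
- at least $-Cy$ if $Z'_s\le y$;
- at least $2c_1y$, for a fixed $c_1>0$, if $s$ is regular and $Z_s>y$.

Lemma 1, the choice of $k$ and a union bound over $t$ give the following fact.

**(F)** Fix $c'>0$ and $y\ge y_0$, and omit at most two given shocks. Outside an event of probability at most $Cn^{-\delta}$, depending only on the other shocks, the following holds for all $t\in[0,2n]$. If the remaining terms of $F_t$ are all at most $c'y$, their sum is at most $kc'y$. If they are all at least $-c'y$, their sum is at least $-kc'y$.

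Put $Z_*=\sup_{s\le h}Z_s$.

**Lemma 4.** Let $y\ge y_0$. Condition on the values of one or two regular shocks, each with $s\le h$ and $Z_s>y$, and call the conditional law $P'$. The following bounds are uniform in $y$ and in these dates and values.

(a) $P'(E_n)\le Cy^{-\beta}+Cn^{-\delta}$.

(b) With one shock fixed, $P'(E_n,\ Z_*\le2y)\le Cy^{-\beta}\exp(-cny^{-\beta})+Cn^{-\delta}$.

(c) Without conditioning, $P(E_n,\ Z_*\le y_0)\le Cn^{-\delta}$.

*Proof.* (a) The fixed shocks contribute at least $2c_1y$ to $F_t$ for $t\in[n,2n]$. Choose $c_2$ so that $Z'_{s'}\le c_2y$ makes the term of shock $s'$ at least $-c_1y/k$. On $E_n$ we have $X_{t_*}\le0$. Outside the exceptional event in (F), one of the following must therefore occur:

(i) some other shock $s'$ has $Z'_{s'}>c_2y$;

(ii) $\tau\in J$ and $N_{t_*}\le-c_1y$.

By (5), case (i) has probability at most $Cn^{1-\beta\theta}y^{-\beta}\le Cy^{-\beta}$. In case (ii), $N_{t_*}$ involves only shocks after $h$. By Lemma 2, this case has probability at most $Cy^{-\beta}$, even given all shocks up to $h$.

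(b) On $E_n$ we have $X_t>0$ throughout $I=[\lfloor n/4\rfloor,h]$. If $Z_*\le2y$, then outside the exceptional event (F) gives $F_t\le C_1y$ on $I$. Hence $N_t>-C_1y$ on $I$.

Place $k$ disjoint blocks of length $2\ell$ in $I$. Say that a block *survives* if $N_t>-C_1y$ on its second half. This depends only on the shocks dated in that block. By Lemma 3, any $k-2$ given blocks avoiding $s$ all survive with probability at most

$$\big[\exp(-cny^{-\beta})+Cn^{-\chi}\big]^{k-2}\le C\exp(-cny^{-\beta})+Cn^{-\delta}. \tag{7}$$

In case (i), sum over $s'$ and use blocks avoiding both $s$ and $s'$. In case (ii), use blocks avoiding $s$ and condition on the shocks up to $h$. In both cases (7) is multiplied by $Cy^{-\beta}$.

(c) Use (F) and (7) with $y=y_0$. ∎

Fix $\epsilon\in(0,1)$. Call shock $s\le h$ a *giant* if it is regular and $M_s>\epsilon uw_s$.

If there is no giant, then $Z_*\le2\epsilon u$, apart from the events counted in (6). Apply Lemma 4(c) when $Z_*\le y_0$. Apply Lemma 4(b) and (5) when $y<Z_*\le2y$, where $y=2^iy_0<2\epsilon u$. This gives

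$$P(E_n,\text{ no giant})\le o(n^{-\rho})+Cn^{-\rho}\sum_y(y/u)^{-\alpha-\beta}e^{-c(y/u)^{-\beta}}\le(C\epsilon+o(1))\,n^{-\rho}.$$

The last step holds because each summand is at most $Cy/u$.

By (5) and Lemma 4(a), the sum of $P(E_n,\ s\text{ and }s'\text{ giants})$ over $s\ne s'$ is at most $C_\epsilon n^{2(1-\rho)}n^{-1}$. This is $o(n^{-\rho})$ since $\rho>1$. The Bonferroni inequalities now yield

$$\Big|P(E_n)-\sum_{s\le h}P(E_n,\ s\text{ giant})\Big|\le(C\epsilon+o(1))\,n^{-\rho}. \tag{8}$$

### 3.4 The two ends of the recession

For $a<1/2$ and $v>0$, define on $x>a$

$$D(x)=v(x-a)^{-\theta},\qquad\lambda(x)=B\,D(x)^{-\beta}.$$

Take a Poisson process of intensity $\lambda$ on $(a,\infty)$ and add a point at $a$. Let $T$ be the last point before $1/2$, and $T'$ the first point after it.

**Lemma 5.** Let $s/n\to a<1/2$, with $a\notin\{0,1/4\}$. Condition on any regular values of $\xi_s$ with $M_s/(n^\theta u)\to v>0$. Then

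$$nP'(E_n)\to\varphi(a,v):=E\big[\lambda(T+1);\ 0<T<1/4,\ T'>T+1\big].$$

*Proof.* **Step 1: interruptions.** Let $a<x_1<x_2$. For $t\in[x_1n,x_2n]$ write $X_t=D_t+S_t$, where $D_t=\xi_s(t-s)=uD(t/n)(1+o(1))$. Then $X_t>0$ exactly when $S_t^-<D_t$.

Let $V_t$ be the largest negative part of the terms of $S_t$, and fix a small $\eta>0$. By Lemma 2, $|S_t^--V_t|\le\eta u$ on the whole window with probability tending to 1. It therefore suffices to study the two events that $V_t<D_t\pm\eta u$ throughout the window.

Each is an intersection of independent events, one for each shock $\sigma\ne s$. By (H2), their failure probabilities $\pi_\sigma$ are uniformly $O(1/n)$. Lags above $R$ contribute at most $C\sum_{j>R}(1+j)^{-\beta\theta}$ to $\sum\pi_\sigma$. Lags up to $R$ contribute

$$n^{-1}\big[B_R(D(\sigma/n)\pm\eta)^{-\beta}+o(1)\big]$$

for each $\sigma$ in the window, apart from $O(R)$ dates near its edges. Let $n\to\infty$, then $R\to\infty$, then $\eta\to0$. We find

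$$P'(X_t>0\text{ on }[x_1n,x_2n])\to\exp\Big(-\int_{x_1}^{x_2}\lambda\Big).$$

If instead $x_1<a<x_2$, the limit is 0. Indeed $X_t$ does not involve $\xi_s$ before time $s$, so Lemma 3 applies. Taking $x_1<1/2<x_2$, we conclude that $(\tau/n,\tau'/n)\to(T,T')$ in law.

**Step 2: the shock that ends the recession.** Use the proof of Lemma 4(a) with $y=cu$. Case (i) has probability $O(n^{-\beta\theta})=o(1/n)$. In case (ii), apply Lemma 2 given the shocks up to $h$. It follows that, up to probability $o(1/n)$, $E_n$ implies one of the events

$$Q_j=\{\tau\in J,\ \xi_{t_*-j}(j)\le-c_0u\},\qquad0\le j<\ell.$$

Here $c_0>0$ is small, and we take $2c_0<\min_{[1,2]}D$. Given the shocks up to $h$, the $Q_j$ are independent, with probabilities at most $C(1+j)^{-\beta\theta}/n$. Hence

$$P'(E_n)=\sum_{j<\ell}P'(E_n\cap Q_j)+o(1/n), \tag{9}$$

and after multiplying by $n$ we may take limits term by term.

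**Step 3: a fixed lag.** Fix $j$. On $\{\tau\in J\}$ put $\sigma=t_*-j$, and replace $\xi_\sigma$ by an independent copy $\xi^*$. The date $\sigma$ exceeds $h$ and is determined by the shocks up to $h$. The replacement therefore preserves the law of the sequence. It changes nothing before time $\sigma$.

For $0\le i\le j$, the new value at time $\sigma+i$ is $\xi^*(i)+\Delta_i$, where

$$\Delta_i=D_{\sigma+i}+\big(N_{\sigma+i}-\xi_\sigma(i)\big)+\big(F_{\sigma+i}-D_{\sigma+i}\big).$$

The first bracket has bounded $p$-th moment given the shocks up to $h$. The second is $o(u)$ in probability, uniformly in the date, by (5) and (F). Thus $\Delta_i/u-D(t_*/n)\to0$ in probability on $\{\tau\in J\}$.

For the new sequence, $E_n$ means that $\tau\in J$, that $\tau'\ge\sigma$ in the original sequence, and that $j$ is the first $i$ with $\xi^*(i)+\Delta_i\le0$.

Condition on the original sequence. When all $\Delta_i=u(D(t_*/n)+o(1))$, the last requirement implies $Q_j$. By (H2) its probability is

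$$P\Big(\min_{i\le j}(\xi^*(i)+\Delta_i)\le0\Big)-P\Big(\min_{i<j}(\xi^*(i)+\Delta_i)\le0\Big)=\frac{B_j-B_{j-1}+o(1)}{n\,D(t_*/n)^\beta},$$

with $B_{-1}=0$. The other original sequences have probability $o(1)$, and for them $Q_j$ still has conditional probability at most $C/n$. Step 1 now gives

$$nP'(E_n\cap Q_j)\to(B_j-B_{j-1})\,E\big[D(T+1)^{-\beta};\ 0<T<1/4,\ T'>T+1\big],$$

since the boundary of the last event has probability zero. Summing in (9) proves the lemma. ∎

### 3.5 The amplitude

Consider the measures

$$n^{\rho-1}\sum_{s\le h}P\Big(\big(s/n,\ M_s/(n^\theta u)\big)\in\cdot\,,\ s\text{ giant}\Big).$$

By (H3) and (6), they converge weakly to $da\,A\alpha v^{-\alpha-1}dv$ on $\{a\le1/2,\ v>\epsilon(1+|a|)^\theta\}$. The total masses converge by dominated convergence, since $\alpha\theta>1$.

The functions $nP'(E_n)$ are bounded there by Lemma 4(a). By Lemma 5 they tend to $\varphi$ along every convergent sequence of dates and sizes, outside a null set of limits. We can thus pass to the limit in the sum in (8). Letting $\epsilon\to0$ afterwards gives

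$$n^\rho P(E_n)\to\int_{-\infty}^{1/2}da\int_0^\infty\varphi(a,v)\,A\alpha v^{-\alpha-1}dv. \tag{10}$$

Put $z=Bv^{-\beta}$, so that the measure in $v$ becomes $AB^{-r}rz^{r-1}dz$. Measure time from the giant. The Poisson intensity is then $zx^{\kappa-1}$, with an extra point at 0. The mean number of gaps with length in $dl$ is $\psi_z(l)\,dl$, where

$$\psi_z(l)=zl^{\kappa-1}e^{-zl^\kappa/\kappa}+\int_0^\infty z^2x^{\kappa-1}(x+l)^{\kappa-1}e^{-z[(x+l)^\kappa-x^\kappa]/\kappa}dx. \tag{11}$$

The first term is the gap starting at $x=0$. The second collects the gaps starting at a later interruption $x$, which are relapses into recession.

The function $\varphi(a,v)$ is (11) at $l=1$, restricted to $0<a+x<1/4$. For each $x\ge0$, this restriction leaves an $a$-interval of length $1/4$. Hence the limit in (10) is $\Psi(1)/4$, where

$$\Psi(l)=AB^{-r}\int_0^\infty\psi_z(l)\,rz^{r-1}dz.$$

By (4), $n^\delta q(n)\to\Psi(1)$.

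Since $\psi_z(l)=l^{-1}\psi_{zl^\kappa}(1)$, we have $\Psi(l)=l^{-1-\rho}\Psi(1)$. Next, the sum of $(\text{length}-1)^+$ over all gaps is the measure of the set of $x>0$ for which $(x,x+1)$ contains no point. Taking means,

$$\int_1^\infty(l-1)\psi_z(l)\,dl=\int_0^\infty e^{-z[(x+1)^\kappa-x^\kappa]/\kappa}dx.$$

Integrate against $AB^{-r}rz^{r-1}dz$. The left side becomes $\Psi(1)/[\rho(\rho-1)]$ and the right side becomes $K$. This proves the first formula in (3).

All runs are finite by Lemma 3. Therefore $P_n=\sum_{d\ge n}(d-n+1)q(d)$, which gives the second formula. ∎

## 4. Prosperity analysis

A prosperity period is a maximal run of positive growth. The Theorem applies to it whenever $-X_t$ satisfies (H1)–(H3). We write $\delta_-$ for the recession exponent and $\delta_+$ for the prosperity exponent.

### 4.1 High and low frequency reports

Let the quarterly growth rate be

$$G_t=g+\sum_{j\ge0}a_j\varepsilon_{t-j},\qquad a_j\sim c\,j^{-\theta},\qquad P(\pm\varepsilon>x)\sim C_\pm x^{-\alpha_\pm}.$$

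The $\varepsilon_t$ are independent and identically distributed, and $c,C_\pm>0$. The case $c<0$ follows by changing the signs of both $a$ and $\varepsilon$. To ensure convergence, assume $\theta>\max(1/2,1/\alpha_+,1/\alpha_-)$, and $E\varepsilon=0$ if both indices exceed 1. Long memory in output and Pareto tails for economic disasters are discussed in [16] and [17].

A report issued every $m$ quarters records $\sum_{i\ge0}\varpi_iG_{mt-i}$. The weights $\varpi_i$ are nonnegative, finite in number, and not all zero. Year-end growth has $m=4$ and four weights equal to 1. Yearly averages of log GDP give triangular weights. Let $b=\varpi*a$ be the reported response.

**Corollary 1.** For every such report, both kinds of duration obey (3), with the following exponents. The amplitudes are given in the Appendix.

| Reported response | Exponents |
|---|---|
| all $b_j\ge0$ | $\delta_\pm=\alpha_\pm\,(\theta+1/\alpha_++1/\alpha_-)$ |
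| some $b_j<0$ | $\delta_\pm=1+\alpha_\pm\theta+\alpha_\pm/\min(\alpha_+,\alpha_-)$ |

If all $a_j\ge0$, the exponents are therefore the same at every frequency, and

$$\frac{\delta_-}{\delta_+}=\frac{\alpha_-}{\alpha_+}. \tag{12}$$

This ratio depends on neither the memory, the trend, nor the time unit.

The exponents can also change with the time unit. Take $a_1$ slightly negative and all other $a_j$ positive. Quarterly data then fall in the second row and annual data in the first. If $\alpha_+\ne\alpha_-$, the smaller exponent changes. By the table, a change occurs exactly when the two indices differ and the two reports fall in different rows.

**Corollary 2.** For nonnegative responses, a pair of positive exponents $(\delta_+,\delta_-)$ is attainable if and only if

$$\frac1{\delta_+}+\frac1{\delta_-}+\frac1{\min(\delta_+,\delta_-)}<1. \tag{13}$$

The condition remains necessary for signed responses. In particular, both exponents exceed 2 and at least one exceeds 3.

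*Proof.* Put $\Sigma=\theta+1/\alpha_++1/\alpha_-$. In the first row, $1/\delta_\pm=1/(\alpha_\pm\Sigma)$ and $1-1/\delta_+-1/\delta_-=\theta/\Sigma$. Hence (13) is equivalent to $\theta>\max(1/\alpha_+,1/\alpha_-)$.

Conversely, given (13), define $\alpha_\pm$ and $\theta$ by these formulas, with $\Sigma$ so large that $\theta>1/2$. Finally, the exponents in the second row are at least those in the first. ∎

### 4.2 A scale-free economy

Let $\Lambda$ be a symmetric $\alpha$-stable Lévy process, $0<\alpha<2$. Let $0<H<1$, with $\nu=H-1/\alpha\ne0$. Suppose that detrended log GDP is the linear fractional stable motion [18]

$$Y(t)=\int\big[(t-x)_+^\nu-(-x)_+^\nu\big]\,d\Lambda(x),$$

where $x_+^\nu=0$ for $x\le0$. Recession and prosperity now mean growth below and above trend.

**Corollary 3.** The two kinds of duration have the same distribution, and it is identical for every reporting interval. It obeys (3) with

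$$\delta=3+\alpha(1-H).$$

*Proof.* The first statement follows from the symmetry and self-similarity of $Y$. The Appendix verifies the hypotheses with $\beta=\alpha$ and $\theta=1-H+1/\alpha$. ∎

This model realises exactly the scale-free behaviour proposed in [3].

### 4.3 Published counts

The prosperity slope 1.12 of [3] cannot be the tail exponent of any stationary economy. Indeed $\sum_d d\,q(d)\le1$, so the mean duration is finite, and a power tail requires $\delta>2$.

The recession counts for $d=1,\dots,7$ in [3] are (206, 88, 23, 10, 5, 3, 1) in years and (93, 23, 12, 4, 3, 0, 1) in quarters. If the $N$ durations are treated as independent, the two simplest laws can be compared by hand.

- The law $d^{-\delta}/\zeta(\delta)$, with $\zeta$ the Riemann function, has log-likelihood $-\delta\sum\ln d-N\ln\zeta(\delta)$. Here $\sum\ln d$ is 115.50 and 41.45, and the maxima are about $-386.1$ and $-143.5$.
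- The geometric laws with parameters $336/541$ and $136/213$ give about $-359.0$ and $-139.4$.

Both samples thus favour the geometric law over a pure power law starting at $d=1$. The Theorem concerns large $d$, and durations of at most seven intervals neither confirm nor exclude such a tail.

## 5. Conclusions

Independent Pareto shocks with a power-law response produce power-law durations of both recession and prosperity. No herding or other interaction between shocks is needed. The law holds for each individual large duration, with the exponent and amplitude in (2) and (3).

The theory also separates the universal from the non-universal features sought in [3]. The exponents do not depend on the trend. For nonnegative responses they do not depend on the time unit either, and they obey (12) and (13). The amplitudes depend on both.

We do not claim that actual economies satisfy (H1)–(H3). Since $\alpha_\pm$ and $\theta$ concern the sizes and memory of growth rates, they can be estimated without using durations. The formulas can therefore be tested on longer records.

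## Appendix

**Proof of Corollary 1.** For recessions, put $\varepsilon'=-\varepsilon$ and

$$\xi_s(j)=\sum_{i=0}^{m-1}b_{mj+i}\,\varepsilon'_{ms-i},\qquad M_s=c_m\sum_{i=0}^{m-1}\varepsilon'_{ms-i},\qquad c_m=c\,m^{-\theta}\sum_i\varpi_i.$$

Take $\alpha=\alpha_-$. Take $\beta=\alpha_+$ if all $b_j\ge0$, and $\beta=\min(\alpha_+,\alpha_-)$ otherwise. Choose $p\le2$ with $1/\theta<p<\min(\alpha_+,\alpha_-)$. Then (H1) is immediate. Below, $\varepsilon'_0,\dots,\varepsilon'_{m-1}$ denote the innovations of one report.

For (H2), we have $W\le C\sum(\varepsilon'_i)^-$ if all $b_j\ge0$, and $W\le C\sum|\varepsilon'_i|$ in general. Put $Y_i=\max_{j\le R}(b_{mj+i}\varepsilon'_i)^-$. Then

$$Y_i-C\sum_{i'\ne i}|\varepsilon'_{i'}|\le\max_{j\le R}\xi(j)^-\le\sum_{i'}Y_{i'}.$$

The $Y_i$ are independent, and the Pareto tail constants of independent summands add. The two bounds therefore give $B_R=\sum_i\lim x^\beta P(Y_i>x)$. Thus

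$$B=\sum_{i=0}^{m-1}\Big[C_+\mathbf 1_{\alpha_+=\beta}\max_j(b^+_{mj+i})^\beta+C_-\mathbf 1_{\alpha_-=\beta}\max_j(b^-_{mj+i})^\beta\Big]>0.$$

For (H3), the same additivity gives $A=mC_-c_m^{\alpha_-}$. Since $j^\theta b_{mj+i}\to c_m>0$, for large $L$ the event $U_L>x$ forces some $\varepsilon'_i>c'x$. The probability that, in addition, a second innovation has modulus above $c'x/(2m)$ is $O(x^{-\alpha-p})$. Otherwise $\sum|\varepsilon'_i|\le3\sum\varepsilon'_i$. This gives $|j^\theta\xi(j)-M|\le\eta M$ for all $j\ge L$, once $L$ is large.

For prosperity, exchange the subscripts $+$ and $-$ on $\alpha_\pm$ and $C_\pm$. ∎

**Hypotheses for Corollary 3.** Put $\mathcal K(x)=x_+^\nu-(x-1)_+^\nu$ and $\theta=1-\nu$, so that $\alpha\theta=1+\alpha(1-H)>1$. Cutting the integral into unit intervals puts the increments of $\pm Y$ in the form (1). The sequence $\xi$ is distributed as

$$\xi(j)=\int_0^1\mathcal K(j+x)\,d\Lambda(x).$$

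Each $\xi(j)$ is symmetric stable with scale at most $C(1+j)^{-\theta}$. Hence (H1) holds for $1/\theta<p<\alpha$.

Let $M=\nu\Lambda(1)$ and $\Lambda^*=\sup_{[0,1]}|\Lambda|$. Write $P(\Lambda(1)>x)\sim C_\Lambda x^{-\alpha}$. Then $A=C_\Lambda|\nu|^\alpha$, and Lévy's inequality gives $P(\Lambda^*>x)\le Cx^{-\alpha}$.

For $j\ge2$, the function $j^\theta\mathcal K(j+x)-\nu$ and its derivative are $O(1/j)$ on $[0,1]$. Integration by parts gives

$$|j^\theta\xi(j)-M|\le C\Lambda^*/j. \tag{14}$$

Together with the stable tails of $\xi(0)$ and $\xi(1)$, this proves the bound on $W$. The tail of a stable vector is asymptotic to its Lévy measure [18, Sect. 4.4]. So (H2) holds with

$$B_R=C_\Lambda\int_0^1\Big[\max_{j\le R}(\mathcal K(j+x)^+)^\alpha+\max_{j\le R}(\mathcal K(j+x)^-)^\alpha\Big]dx.$$

Finally, the strong Markov property at the first exit from $[-y,y]$ gives

$$P\big(y<\Lambda^*\le2y,\ |\Lambda(1)|<\Lambda^*/4\big)\le P(\Lambda^*>y)\,P(\Lambda^*\ge y/2)\le Cy^{-2\alpha}.$$

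By (14), $U_L>x$ implies $\Lambda^*>cx$. Summing over dyadic $y$, we then have $\Lambda^*\le4|\Lambda(1)|$ except with probability $O(x^{-2\alpha})$. In that case (14) gives $|j^\theta\xi(j)-M|\le\eta|M|$ for $j\ge L$, once $L$ is large, and $U_L>0$ forces $M>0$. This is (H3). ∎
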